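\documentclass[a4paper,12pt]{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}

\begin{document}

\title{An Elementary Construction of Measures on the Spectra of Algebraic Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}{\noindent
Batsis and Kempton showed that, for a hyperbolic algebraic integer $\beta$, the rescaled distributions of differences of random $\{0,1\}$ polynomials in $\beta$ converge to an infinite measure on the spectrum of $\beta$. We give a short proof by repeated averaging, which uses no Perron--Frobenius theory. We also recover their description of the local structure of the measure, without the cut and project condition that they assume.}
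\end{abstract}

\section{Introduction}
The spectrum of a real number $\beta>1$ with digits $\{-1,0,1\}$ is the set
\[
X=X(\beta):=\left\{\sum_{i=1}^{n} c_i\beta^{n-i}: n\in\mathbb N,\ c_i\in\{-1,0,1\}\right\}.
\]
Spectra of Pisot numbers are uniformly discrete \cite{Garsia}, and have been described using substitutions \cite{FengWen} and cut and project sets \cite{HMV}. Batsis and Kempton \cite{BK} proposed weighting each point of $X$ by its number of representations,
\[
\N_n(x):=\#\left\{(a,b)\in\{0,1\}^n\times\{0,1\}^n: \sum_{i=1}^n (a_i-b_i)\beta^{n-i}=x\right\},
\]
and they connected these weights with the dimension \cite{BK} and the absolute continuity \cite{BK2} of Bernoulli convolutions.

Following \cite{BK}, we say that $\beta$ is {\it hyperbolic} if it is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$ and none of its Galois conjugates lies on the unit circle. Such a $\beta$ is an algebraic unit. Our main purpose is to give a simple proof of the main theorem of \cite{BK}.

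\begin{theorem}\label{Thm1}
For hyperbolic $\beta$ there is a real number $\lambda>1$ such that
\[
\mu(x):=\lim_{n\to\infty}\frac{\N_n(x)}{\lambda^n}
\]
exists and lies in $(0,\infty)$ for every $x\in X$. Moreover $\sum_{x\in X}\mu(x)=\infty$.
\end{theorem}

The numbers $\N_n(x)$ are entries of powers of a finite non-negative matrix, and the difficulty is that this matrix may be reducible. In \cite{BK} the problem is lifted to a lattice and $\lambda$ is identified as the common spectral radius of a family of truncated matrices. Convergence is then proved by induction over the blocks of the Frobenius normal form, using the Perron--Frobenius theorem and the spectral radius formula. We know of no other proof. The sequel \cite{BK2} quotes the result, and the entropy estimates of \cite[Section 2.2]{CFMZ} determine $\N_n(0)$ only up to a bounded factor.

We look instead at the ratios $\N_{n+1}(x)/\N_n(x)$. Later ratios are weighted averages of earlier ones, and the Cauchy--Schwarz inequality forces these averages to give a definite weight to the ratio at the origin. The ratios therefore converge exponentially fast to a common value $\lambda$. This gives the existence, finiteness and positivity of $\mu(x)$ in one step, together with a rate of convergence. Reducibility plays no role.

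We also prove the two structure theorems of \cite{BK}. The first computes $\mu(x)$ from the digits of $x$.

\begin{theorem}\label{Thm2}
For hyperbolic $\beta$ there are $k\in\mathbb N$, a row vector $W\in\mathbb R^k$ and $k\times k$ matrices $M_{-1},M_0,M_1$ such that, whenever $x=\sum_{i=1}^n c_i\beta^{n-i}$ with $c_i\in\{-1,0,1\}$, the number $\mu(x)$ is the first entry of $\lambda^{-n}WM_{c_1}\cdots M_{c_n}$.
\end{theorem}

The second involves the contracting conjugates. Let $\sigma_1,\ldots,\sigma_s$ be the embeddings of $\mathbb Q(\beta)$ in $\mathbb C$ with $|\sigma_j(\beta)|<1$. There is at least one, because $\beta>1$ is a unit, and so the map $x\mapsto x_c:=(\sigma_1(x),\ldots,\sigma_s(x))$ is injective. Let $\R\subset\mathbb C^s$ be the attractor of the contractions
\[
S_i(z_1,\ldots,z_s):=(\sigma_1(\beta)z_1+i,\ldots,\sigma_s(\beta)z_s+i),\qquad i\in\{-1,0,1\}.
\]
Since $S_0$ fixes the origin, $\R$ is the closure of $\{x_c:x\in X\}$.

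\begin{theorem}\label{Thm3}
For hyperbolic $\beta$ there are a finite set $\Delta\subset\mathbb R$, functions $f_v:\R\to\mathbb R$ for $v\in\Delta$, a word $w$, and constants $C_1>0$, $C_2\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $v\in\Delta$ and $x,x+v\in X$ then $\ln(\mu(x+v)/\mu(x))=f_v(x_c)$.
\item Each $x\in X$ is joined to $0$ by a finite sequence of points of $X$ whose consecutive differences lie in $\Delta$.
\item If $a_1\cdots a_n\in\{-1,0,1\}^n$ contains $r\geq1$ non-overlapping copies of $w$, then each $f_v$ varies by at most $C_1C_2^{r-1}$ on $S_{a_1}\circ\cdots\circ S_{a_n}(\R)$.
\end{enumerate}
\end{theorem}

In \cite{BK} this theorem is stated under an extra hypothesis, their Condition 4.1, which makes the lift of $X$ a cut and project set. Their proof uses a modification of Birkhoff's contraction theorem. We need neither, and the contraction comes from the same averaging lemma as in Theorem \ref{Thm1}.

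Everything that we use is proved below, but several ingredients are borrowed. The Cauchy--Schwarz bound, the idea of deducing infinite mass from $\lambda<4$, the proof of Theorem \ref{Thm2} and the idea of a mixing word are from \cite{BK}, whose matrices in turn follow \cite{AFKP}. Lemma \ref{Finite} is the standard argument behind Garsia's separation lemma \cite{Garsia}. Lemma \ref{Average} is the classical contraction argument of Markov and Doeblin for stochastic matrices, see \cite{Seneta}. The choice of a cylinder with the most neighbours in Lemma \ref{Coding} is a device of Schief \cite{Schief}, familiar from work on the weak separation property \cite{Zerner}.

Section \ref{GM} illustrates the method for the golden mean. Section \ref{GeneralSec}, which does not depend on it, contains the proofs, and the whole proof of Theorem \ref{Thm1} is in Subsection \ref{sub1}.

\section{A First Example: The Golden Mean}\label{GM}

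Let $\beta$ be the golden mean $\phi$, and suppose that we want to find $\mu(\phi)$. To compute $\N_{n+1}(z)$ we need the values of $\N_n$ at $(z-1)/\phi$, $z/\phi$ and $(z+1)/\phi$. Every $x\in X$ has $|x_c|<\sum_{i\geq0}\phi^{-i}=\phi^2$, so $2\phi^{-1}$, $\phi^{-2}$ and $-\phi^{-3}$ are not in $X$. As $\N_n$ is even, we obtain the closed system
\begin{align*}
\N_{n+1}(0)&=2\N_n(0)+2\N_n(\phi^{-1}), & \N_{n+1}(\phi^{-1})&=\N_n(1),\\
\N_{n+1}(1)&=\N_n(0)+2\N_n(\phi^{-1}), & \N_{n+1}(\phi)&=2\N_n(1)+\N_n(\phi).
\end{align*}
This is already reducible, since the value at $\phi$ never feeds back into the other three. Let $I_n$ be the smallest interval containing the four ratios $\N_{n+1}(z)/\N_n(z)$.
\[
\begin{array}{c|cccc|c}
n&\N_n(0)&\N_n(1)&\N_n(\phi^{-1})&\N_n(\phi)&I_n\\ \hline
2&4&2&1&2&[2,\,3]\\
3&10&6&2&6&[7/3,\,3]\\
4&24&14&6&18&[7/3,\,18/7]\\
5&60&36&14&46&[22/9,\,18/7]\\
6&148&88&36&118&[22/9,\,5/2]
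\end{array}
\]
The intervals are nested and close in on $\lambda\approx2.481$. We now show that such intervals shrink exponentially fast for every hyperbolic $\beta$ and every $x\in X$.

\section{General Hyperbolic Algebraic Integers}\label{GeneralSec}

Fix a hyperbolic $\beta$. A {\it word} is a finite, possibly empty, string over $\{-1,0,1\}$, and a {\it wide word} is one over $\{-2,\ldots,2\}$. For a string $a=a_1\cdots a_n$ of either kind put $|a|=n$ and
\[
T_a(y):=\beta^ny+\sum_{i=1}^na_i\beta^{n-i}.
\]
Then $T_{ab}=T_b\circ T_a$, and $X$ is the set of points $T_a(0)$ with $a$ a word.

\subsection{The limit measure}\label{sub1}

We regard $\N_n$ as a function on $\mathbb R$. Thus $\N_0$ is the indicator function of $\{0\}$, while $\N_1(0)=2$, $\N_1(\pm1)=1$ and $\N_1$ vanishes elsewhere. Splitting off the last pair of digits gives
\begin{equation}\label{Rec}
\N_{n+1}(z)=\sum_{y\in X}\N_n(y)\,\N_1(z-\beta y).
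\end{equation}
Counting only the pairs with $a_1=b_1$ gives
\begin{equation}\label{Pad}
\N_{n+1}(z)\geq2\N_n(z).
\end{equation}
Finally, if $\rho(t)$ is the number of $a\in\{0,1\}^n$ with $T_a(0)=t$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\N_n(z)=\sum_t\rho(t+z)\rho(t)\leq\sum_t\rho(t)^2=\N_n(0).
\end{equation}

\begin{lemma}\label{Finite}
Given $x\in X$, only finitely many $y$ satisfy $y=T_a(0)$ and $T_b(y)=x$ for some wide words $a,b$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an embedding of $\mathbb Q(\beta)$ in $\mathbb C$. If $|\sigma(\beta)|<1$, then $y=T_a(0)$ gives $|\sigma(y)|\leq2/(1-|\sigma(\beta)|)$. If $|\sigma(\beta)|>1$, then $y=\beta^{-|b|}x-\sum_ib_i\beta^{-i}$ gives $|\sigma(y)|\leq|\sigma(x)|+2/(|\sigma(\beta)|-1)$. There are only finitely many algebraic integers in $\mathbb Q(\beta)$ whose conjugates obey given bounds, since their characteristic polynomials have bounded integer coefficients.
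\end{proof}

Our vectors and matrices are non-negative, and are indexed by a finite set containing $0$. Call two row vectors $U,V$ {\it compatible} if they have the same support and this support contains $0$. In that case let $I(U,V)$ be the smallest closed interval containing the ratios $U(y)/V(y)$ for $y$ in the support, and let $|I(U,V)|$ be its length.

\begin{lemma}\label{Average}
Let $U,V$ be compatible and let $B$ be a square matrix with $B(0,0)>0$. Then $UB,VB$ are compatible and $I(UB,VB)\subseteq I(U,V)$. If in addition $\eta\in(0,1)$ and
\[
V(0)B(0,z)\geq\eta\,(VB)(z)\quad\text{for all }z,
\]
then $|I(UB,VB)|\leq(1-\eta)|I(U,V)|$.
\end{lemma}
\begin{proof}
The support of $UB$ depends only on $B$ and the support of $U$, and it contains $0$. For $z$ in this support,
\[
\frac{(UB)(z)}{(VB)(z)}=\sum_{y:\,V(y)>0}\frac{V(y)B(y,z)}{(VB)(z)}\cdot\frac{U(y)}{V(y)}
\]
is a weighted average of points of $I(U,V)$. Under the additional hypothesis the weight of $y=0$ is at least $\eta$, so all of these averages lie in the interval $\eta\, U(0)/V(0)+(1-\eta)I(U,V)$.
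\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Fix $x\in X$ and let
\[
F:=\{y\in X:T_b(y)=x\text{ for some word }b\}.
\]
This set contains $0$ and $x$, and is finite by Lemma \ref{Finite}. If $z\in F$ then only points $y\in F$ contribute to (\ref{Rec}). Hence the vectors $V_n:=(\N_n(y))_{y\in F}$ satisfy $V_{n+1}=V_nA$, where the matrix $A(y,z):=\N_1(z-\beta y)$ has $A(0,0)=2$ and column sums at most $4$.

By (\ref{Pad}) we can choose $m\geq1$ so that $A^m(0,z)=\N_m(z)\geq1$ for all $z\in F$. The column sums of $A^m$ are at most $4^m$, so (\ref{CS}) gives
\[
(V_nA^m)(z)\leq4^mV_n(0)\leq4^mV_n(0)A^m(0,z).
\]
For $n\geq m$ put $I_n:=I(V_{n+1},V_n)$, which lies in $[2,\infty)$ by (\ref{Pad}). Lemma \ref{Average}, applied with $B=A$ and with $B=A^m$, shows that
\[
I_{n+1}\subseteq I_n\qquad\text{and}\qquad|I_{n+m}|\leq(1-4^{-m})|I_n|.
\]
So the intervals $I_n$ shrink exponentially fast to a point $\lambda\geq2$. This point is the limit of $\N_{n+1}(0)/\N_n(0)$, and therefore does not depend on $x$. Both $\N_{n+1}(x)/\N_n(x)$ and $\lambda$ lie in $I_n$, so
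\[
\left|\ln\frac{\N_{n+1}(x)}{\lambda^{n+1}}-\ln\frac{\N_n(x)}{\lambda^n}\right|\leq|I_n|.
\]
The right hand side is summable. Thus $\ln(\N_n(x)/\lambda^n)$ converges to a real number, which is to say that $\mu(x)$ exists and lies in $(0,\infty)$.

It remains to find the total mass. Dividing (\ref{Rec}) by $\lambda^n$ and letting $n\to\infty$ in its at most three terms gives
\begin{equation}\label{Eig}
\lambda\mu(z)=\sum_{y\in X}\mu(y)\,\N_1(z-\beta y)\qquad(z\in\mathbb R),
\end{equation}
where $\mu=0$ off $X$. Summing over $z\in F$ gives $\lambda\mu(F)<4\mu(F)$. The inequality is strict because $y=\max F\geq0$ has $\beta y+1\notin F$. Summing over $z\in X$ gives $\lambda\mu(X)=4\mu(X)$. As $\lambda<4$ and $\mu(X)>0$, we conclude that $\mu(X)=\infty$.
\end{proof}

\subsection{Transition matrices}\label{sub2}

\begin{definition}
Let $\Delta$ be the set of $u$ such that $u=T_a(0)$ and $T_b(u)=0$ for some wide words $a,b$. For $i\in\{-1,0,1\}$, $u,v\in\Delta$ and $x\in X$ let
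\[
M_i(u,v):=\N_1(v+i-\beta u),\qquad W(x):=(\mu(x+u))_{u\in\Delta}.
\]
For a word $a=a_1\cdots a_n$ write $M_a:=M_{a_1}\cdots M_{a_n}$.
\end{definition}

The set $\Delta$ is symmetric, contains $0$, and is finite by Lemma \ref{Finite}. We list $0$ first.

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $x\in X$, $i\in\{-1,0,1\}$ and $v\in\Delta$. Putting $y=x+u$ in (\ref{Eig}) gives
\[
\lambda\mu(\beta x+i+v)=\sum_{u\in X-x}\mu(x+u)\,\N_1(v+i-\beta u).
\]
Each $u$ here is a difference of two points of $X$, so equals $T_a(0)$ for a wide word $a$. If its term is non-zero then $v=\beta u+e$ for some $e\in\{-2,\ldots,2\}$, and hence $u\in\Delta$. Thus $\lambda W(T_i(x))=W(x)M_i$, and so for every word $a$
\begin{equation}\label{Product}
W(T_a(x))=\lambda^{-|a|}W(x)M_a.
\end{equation}
Now take $x=0$ and $W=W(0)$.
\end{proof}

\begin{lemma}\label{Mixing}
There are words $g,h$ such that, for all $u,v\in\Delta$,
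\[
M_g(u,v)>0\ \Rightarrow\ M_g(u,0)>0,\qquad M_h(u,v)>0\ \Rightarrow\ M_h(0,v)>0.
\]
\end{lemma}
\begin{proof}
Each point of $\Delta$ lies on a path from $0$ to $0$ within $\Delta$ whose steps have the form $u\mapsto\beta u+e$ with $e\in\{-2,\ldots,2\}$. For such a step $M_i(u,\beta u+e)=\N_1(e+i)$ is positive for some $i$. So for all $u,v\in\Delta$ there is a word $a$ with $M_a(u,v)>0$. Also $M_a(0,0)>0$ for every word $a$.

Choose $g$ so that column $0$ of $M_g$ has as many positive entries as possible. Suppose that $M_g(u,v)>0$, and take $a$ with $M_a(v,0)>0$. Column $0$ of $M_{ga}$ is positive at $u$, and also wherever column $0$ of $M_g$ is positive. By maximality $M_g(u,0)>0$. The transposed argument, maximising over row $0$ and comparing $M_h$ with $M_{ah}$, gives $h$.
\end{proof}

Let $L\geq2$ be an upper bound for the column sums of $M_g$ and $M_h$. For $v\in\Delta$ and $x\in X$, put $\ell_v(x):=\ln(\mu(x+v)/\mu(x))$ if $x+v\in X$, and $\ell_v(x):=0$ otherwise.

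\begin{prop}\label{Contract}
If the word $a$ contains $r\geq1$ non-overlapping copies of $gh$, then each $\ell_v$ varies by at most $L^4(1-L^{-2})^{r-1}$ on $T_a(X)$.
\end{prop}
\begin{proof}
Our matrices have integer entries, so Lemma \ref{Mixing} gives $M_g(u,v)\leq LM_g(u,0)$ and $\sum_uM_h(u,v)\leq LM_h(0,v)$. By the first inequality, any vector $V=V'M_g$ with $V'\geq0$ satisfies $V(v)\leq LV(0)$ for all $v$, which takes the place of (\ref{CS}). By the second, such a vector satisfies
\begin{equation}\label{TwoSided}
V(0)M_h(0,v)\leq(VM_h)(v)\leq L^2\,V(0)M_h(0,v).
\end{equation}

Let $x=T_a(y)$ and $x'=T_a(y')$ with $y,y'\in X$. Multiply $W(y)$ and $W(y')$ by $M_{a_1},M_{a_2},\ldots$ in turn, noting that their entries at $0$ stay positive. By (\ref{TwoSided}), after the first copy of $gh$ the two vectors are compatible and their interval lies in $[qL^{-2},qL^2]$ for some $q>0$. By Lemma \ref{Average} the subsequent intervals are nested. By the same lemma and (\ref{TwoSided}), the factor $M_h$ in each later copy of $gh$ multiplies the length by at most $1-L^{-2}$.

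In view of (\ref{Product}), the vectors $W(x),W(x')$ are therefore compatible, and their interval $[t,t']$ has $t\geq qL^{-2}$ and $t'-t\leq qL^2(1-L^{-2})^{r-1}$. If $v$ is outside their support then $\ell_v(x)=\ell_v(x')=0$. Otherwise
\[
|\ell_v(x)-\ell_v(x')|=\left|\ln\frac{\mu(x+v)}{\mu(x'+v)}-\ln\frac{\mu(x)}{\mu(x')}\right|\leq\frac{t'-t}{t}\leq L^4(1-L^{-2})^{r-1}.\qedhere
\]
\end{proof}

\subsection{Local structure and the contracting space}\label{sub3}

For a word $a=a_1\cdots a_n$ put $S_a:=S_{a_n}\circ\cdots\circ S_{a_1}$ and $\R_a:=S_a(\R)$, so that $(T_a(y))_c=S_a(y_c)$. This order of composition is the reverse of that in Theorem \ref{Thm3}.

To apply Proposition \ref{Contract} we need to read off the last digits of some expansion of $x$ from the position of $x_c$. This is the point at which \cite{BK} uses the cut and project condition. We use the following lemma instead.

\begin{lemma}\label{Coding}
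There is a word $p$ such that, for every word $a$, some open set $O\supseteq\R_{pa}$ satisfies
\[
\{x\in X:x_c\in O\}\subseteq T_a(X).
\]
\end{lemma}
\begin{proof}
For a word $a$, let $\Gamma(a)$ be the set of maps $T_b$, where $b$ ranges over the words with $|b|=|a|$ and $\R_b\cap\R_a\neq\varnothing$. Given $a$, such a map is determined by
\[
u:=\beta^{-|a|}(T_b(0)-T_a(0))=\sum_i(b_i-a_i)\beta^{-i},
\]
which is an algebraic integer because $\beta$ is a unit. If $|\sigma(\beta)|>1$ then $|\sigma(u)|\leq2/(|\sigma(\beta)|-1)$. The remaining conjugates are bounded too, since $S_a(z)=S_b(z')$ with $z,z'\in\R$ implies $u_c=z-z'$. As in Lemma \ref{Finite}, $u$ lies in a fixed finite set. So $\#\Gamma(a)$ is bounded, and we may choose $p$ with $\#\Gamma(p)$ maximal.

For any word $a$, the map $T_b\mapsto T_a\circ T_b=T_{ba}$ sends $\Gamma(p)$ injectively into $\Gamma(pa)$. By maximality it is onto. Hence every map in $\Gamma(pa)$ sends $X$ into $T_a(X)$.

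Let $O$ be the complement of the union of the finitely many compact sets $\R_b$ with $|b|=|pa|$ and $\R_b\cap\R_{pa}=\varnothing$. After adding leading zeros if necessary, any $x\in X$ can be written as $T_b(y)$ with $y\in X$ and $|b|=|pa|$, and then $x_c\in\R_b$. If $x_c\in O$, it follows that $T_b\in\Gamma(pa)$ and so $x\in T_a(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Set $f_v(x_c):=\ell_v(x)$ for $x\in X$, so that part 1 holds. At any other point $z\in\R$, let $f_v(z)$ be the upper limit of $\ell_v(x)$ as $x_c\to z$ with $x\in X$ if this is finite, and $0$ if not.

For part 3, let $w$ be $pgh$ written backwards, and let $C_1=L^4$ and $C_2=1-L^{-2}$. If a word contains $r\geq1$ non-overlapping copies of $w$, then its reversal has the form $bpa$, where $a$ contains $r$ non-overlapping copies of $gh$. The set in part 3 is then $\R_{bpa}\subseteq\R_{pa}$. Take $O$ from Lemma \ref{Coding}. By Proposition \ref{Contract}, the values $\ell_v(x)$ with $x_c\in O$ lie in a closed interval of length $C_1C_2^{r-1}$. Since $O$ is open, all values of $f_v$ on $\R\cap O\supseteq\R_{bpa}$ lie in the same interval.

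For part 2, join two points of $X$ by an edge when their difference lies in $\Delta$. We show by induction that $X_n:=\{T_a(0):a\in\{-1,0,1\}^n\}$ is connected, starting from $X_0=\{0\}$. As $\beta$ is a root of a $\{-1,0,1\}$ polynomial, there are digits $e_0=1,e_1,e_2,\ldots$ in $\{-1,0,1\}$ such that $u_n:=\sum_{i=0}^ne_i\beta^{n-i}$ vanishes for all large $n$. Every $u_n$ therefore lies in $\Delta$. Now $X_{n+1}$ is the union of the connected sets $X_n$, $X_n+\beta^n$ and $X_n-\beta^n$, and the point $\pm\beta^n\in X_n\pm\beta^n$ is equal or joined to $\pm(\beta^n-u_n)\in X_n$. So $X_{n+1}$ is connected.
\end{proof}

The restriction to $r\geq1$ is implicit in the proof in \cite{BK}. It is needed for this $\Delta$, which is also theirs, because $f_v$ can be unbounded. For example, let $\beta=\phi$, $v=\phi-2\in\Delta$ and $x_n=\sum_{i=0}^{n-1}(-\phi)^i$. For $n\geq2$ we have $(x_n)_c\geq\phi$, so the bound $|y_c|<\phi^2$ leaves only the term $y=-x_{n-1}$ in (\ref{Eig}) at $z=x_n$. Hence $\mu(x_n)=\lambda^{1-n}\mu(1)$. On the other hand $x_n+v=\pm\phi^{n-2}$ has mass at least $(2/\lambda)^{n-2}\mu(1)$, so $\ell_v(x_n)\to\infty$.

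\section{Further Questions}

{\bf Question 1:} Our proof of Theorem \ref{Thm1} uses hyperbolicity only to make the set $F$ finite. How does $\N_n(0)$ compare with its exponential growth rate when $\beta$ has a conjugate on the unit circle?

\medskip\noindent
{\bf Question 2:} Lemma \ref{Coding} avoids the cut and project condition of \cite{BK} without deciding it. Can the same maximality argument help to determine when that condition holds?

\end{document}
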